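\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Hr}{\mathcal{H}_{\mathrm{red}}}
\newcommand{\uw}{\underline{w}}
\newcommand{\tk}{\tilde{k}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
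\newcommand{\rRe}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Spectra of Wick-Ordered Hamiltonians\\ in the Full Infrared Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fr\"ohlich, Griesemer and Sigal proved that the spectrum of a weakly coupled Hamiltonian in generalized Wick form lies in a sector whose vertex depends analytically on the Hamiltonian, provided the infrared exponent $\mu$ is positive. We prove this for all $\mu>-1/2$, and we determine how regular the kernels must be in the field energy. For $\mu=0$ a H\"older continuous derivative suffices and a continuous one does not. For $\mu<0$ the threshold is exactly the Gevrey order $1/(2|\mu|)$. For self-adjoint Hamiltonians we give a necessary and sufficient condition for the vertex to be an eigenvalue.
\end{abstract}

\section{Introduction}\label{sec-I}

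The subject of this paper is the low-energy spectrum of Hamiltonians in generalized Wick form. Such operators arise from models of matter coupled to a massless field once the particles and the energetic photons have been eliminated. They are usually studied with the operator-theoretic renormalization group (RG) of \cite{BFS1,BFS2,BCFS,GH}. In this way Fr\"ohlich, Griesemer and Sigal \cite[Theorem I.1]{FGS} showed that the spectrum of such a Hamiltonian, self-adjoint or not, lies in a sector whose vertex is a simple eigenvalue and depends analytically on the Hamiltonian. They assume that the interaction is small and that its kernels vanish like $|k|^\mu$, with $\mu>0$, at small photon momenta. Under the RG scaling, the part of the interaction linear in the field contracts if $\mu>0$, is marginal if $\mu=0$, and expands if $\mu<0$. The Hamiltonians, however, are well defined for all $\mu>-1/2$. We treat this entire range.

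Later versions of the RG method \cite{BBF,BBG} keep the assumption $\mu>0$. The published results we know of that go beyond it concern particular models. At $\mu=0$ there are the analysis of the dressed electron in \cite{Chen} and the constructions of the spin-boson ground state in \cite{HH,BBKM}. Closest to our work are the papers of Abdesselam \cite{A} and of Abdesselam and Hasler \cite{AH}. They use cluster expansions to prove that the ground state energies of the spin-boson model and of the translation invariant Nelson model are analytic, under a condition corresponding to $\mu>-1/2$. In the same range, Hasler, Hinrichs and Siebert \cite{HHS} derive the existence of the spin-boson ground state from a bound on a second derivative of the energy. The operators in \cite{A,AH,HHS} are self-adjoint and their interactions are linear in the field.

We now describe our Hamiltonians. Let $\cF$ be the bosonic Fock space over $L^2(\RR^3)$, with vacuum $\Omega$ and field energy $H_f=\int|k|\,a^*(k)a(k)\,dk$, and let $B=\{k\in\RR^3: 0<|k|\le1\}$. We consider
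\begin{equation}\label{H}
H=T(H_f)+W,\qquad T(r)=r+h(r),\quad h(0)=0,\qquad W=\sum_{m+n\ge1}W_{m,n}[w_{m,n}],
\end{equation}
where
\begin{equation}\label{W}
W_{m,n}[w]=\int_{B^{m+n}}\prod_{i=1}^m\frac{dk_i\,a^*(k_i)}{|k_i|^{1/2}}\;w(H_f;k,\tk)\;\prod_{j=1}^n\frac{d\tk_j\,a(\tk_j)}{|\tk_j|^{1/2}} .
\end{equation}
The kernels $w_{m,n}(r;k,\tk)$ are complex Borel functions, symmetric in the $k_i$ and in the $\tk_j$. They and $h$ are $C^1$ in $r\ge0$. We include the energy cut-off in the kernels:
\begin{equation}\label{supp}
w_{m,n}(r;k,\tk)=0\quad\text{if}\quad r+\textstyle\sum_i|k_i|\ge1\quad\text{or}\quad r+\sum_j|\tk_j|\ge1 .
\end{equation}
For a function $w(r;k_1,\dots,k_x)$ put
\[
|w|_\mu=\sup_{r,k}\frac{|w(r;k)|}{\rho(k)},\qquad
\rho(k)=\begin{cases}\min_j|k_j|^\mu,&\mu\ge0,\\ \prod_j|k_j|^\mu,&\mu<0,\end{cases}
\]
with $\rho=1$ if $x=0$. Write $\Delta_\omega w(r)=w(r+\omega)-w(r)$. Fix any $\alpha\in(0,1]$ and $b>0$, and define
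\begin{equation}\label{norm}
\|w\|=\begin{cases}
|\partial_rw|_\mu,&\mu>0,\\[1mm]
|\partial_rw|_\mu+\sup_{\omega>0}\omega^{-\alpha}|\Delta_\omega\partial_rw|_\mu,&\mu=0,\\[1mm]
\sup_{j\ge0}\,b^{-j}(j!)^{-s}\,|\partial_r^{j+1}w|_\mu,\quad s=\frac1{2|\mu|},&-\frac12<\mu<0 .
\end{cases}
\end{equation}
The last line is a Gevrey norm of order $s$. Since $s>1$, it admits compactly supported functions. For $\xi>0$ set
\[
\gamma=\|\uw\|_\xi=\sum_{m+n\ge1}\xi^{-(m+n)}\|w_{m,n}\| .
\]
Let $\cW_\xi$ be the Banach space of pairs $(h,\uw)$ with norm $\|h\|+\|\uw\|_\xi$. We denote such a pair by the operator $h(H_f)+W$, and analyticity refers to this space. Finally, let
\begin{gather*}
\cD=\big\{H\in H_f+\cW_\xi:\ \sup|h'|<\beta_0,\ \|h\|<\beta_1,\ \gamma<\gamma_0\big\},\\
S_\vartheta=\{z\in\CC:|\arg z|\le\vartheta\}\cup\{0\},\qquad
\Phi(t)=\int_B\min(1,t|q|)\,|q|^{2\mu-3}\,dq .
\end{gather*}
As $t\to\infty$, $\Phi(t)$ is bounded if $\mu>0$, of order $\log t$ if $\mu=0$, and of order $t^{2|\mu|}$ if $\mu<0$. In all cases $\Phi(t)=o(t)$. Our main result is the following.

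\begin{theorem}\label{thm-main}
Let $\mu>-1/2$, $0<\beta_0<1$, $\arcsin\beta_0<\vartheta<\pi/2$ and $\beta_1,\xi>0$. There are constants $\gamma_0,C>0$ and an analytic map $e:\cD\to\CC$ such that the following holds for all $H\in\cD$.
\begin{itemize}
\item[(i)] $e(H)\in\sigma(H)\subset e(H)+S_\vartheta$ and $|e(H)|\le C\gamma^2$. In particular, $e(H)=\inf\sigma(H)$ if $H=H^*$.
\item[(ii)] $\|\ee^{-z(H-e(H))}\|\le C\exp\big(C\gamma^2\Phi(|z|)\big)$ for $z\in S_{\pi/2-\vartheta}$.
\item[(iii)] If $\mu>0$, then $e(H)$ is an algebraically simple eigenvalue of $H$.
\end{itemize}
\end{theorem}

For $\mu\le0$ the vertex need not be an eigenvalue. Let $D_k$ be the derivative of $W$ with respect to $a^*(k)$ at fixed $H_f$ (see \eqref{Dk}), and extend $e$ by $e(H+z\one)=e(H)+z$. Define the effective coupling to a photon of momentum $k$ by
\[
J(k)=\frac{d}{d\tau}\,e(H+\tau D_k)\Big|_{\tau=0}.
\]

\begin{theorem}\label{thm-gs}
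Let $\mu>-1/2$, let $\gamma_0$ be sufficiently small and let $H\in\cD$ be self-adjoint. Then $e(H)$ is an eigenvalue of $H$ if and only if
\begin{equation}\label{crit}
\int_B|J(k)|^2\,|k|^{-2}\,dk<\infty ,
\end{equation}
and in this case it is simple.
\end{theorem}

The regularity required in \eqref{norm} is sharp.

\begin{theorem}\label{thm-sharp}
Replace the norm \eqref{norm}
\begin{itemize}
\item[(a)] by $|\partial_rw|_\mu$, if $\mu=0$;
\item[(b)] by the Gevrey norm of any order $s>1/(2|\mu|)$, if $-1/2<\mu<0$.
\end{itemize}
Then there is no analytic map $e$ on a neighbourhood of $H_f$ which satisfies $e(H)\in\sigma(H)\subset e(H)+S_\vartheta$ with some $\vartheta<\pi/2$. In particular, for $\mu<0$ no finite number of derivatives is sufficient.
\end{theorem}

Theorem \ref{thm-main} contains \cite[Theorem I.1]{FGS}, which is the case $\mu>0$, $\tan\vartheta=1/3$ and $\beta_0$ small. The interaction there is multiplied on both sides by a smooth cut-off $\chi_1(H_f)$. Moving the cut-offs into the kernels gives \eqref{supp} and changes the norm by a bounded factor. The angle $\arcsin\beta_0$ cannot be lowered, as linear functions $T$ show. The range of $\mu$ cannot be enlarged either: for $\mu\le-1/2$ even the form $H_f+a^*(f)+a(f)$, with $f=|k|^{\mu-1/2}\one_B$, is unbounded below. Statement (iii) is false for every $\mu\le0$, by Remark \ref{rem-J}. We leave one question open: for non-self-adjoint $H$ and $\mu\le0$ we do not determine when $e(H)$ is an eigenvalue.

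Our proof uses no RG flow. Following the idea of \cite{A,AH}, we obtain $e(H)$ from a cluster expansion of $\log\la\Omega,\ee^{-tH}\Omega\ra$ on the time axis. The operators \eqref{H} present two additional difficulties. First, the kernels depend on $H_f$, so that a vertex feels all photon lines which pass over it. We expand this dependence in finite differences and resum it with Penrose's tree identity \cite{P}. The lines passing over a given time have intensity $|q|^{2\mu-3}dq$. This measure is infinite for $\mu\le0$, and \eqref{norm} is what makes the sum of the differences converge. Second, vertices have arbitrarily many legs, so that the number of graphs grows factorially. The resummation preserves enough of the cut-off \eqref{supp} to estimate the sum over loops by norms of bounded operators. The same expansion with external lines gives the bound (ii), and this bound locates the spectrum.

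Section \ref{sec-II} collects the properties of the space $\cW_\xi$ that we need. Section \ref{sec-III} sets up the expansion and states the key estimate, whose proof is in Appendix I. Theorems \ref{thm-main}, \ref{thm-gs} and \ref{thm-sharp} are proved in Sections \ref{sec-IV}, \ref{sec-V} and \ref{sec-VI}. A Supplement contains three elementary estimates on Fock space.

\section{The Space of Hamiltonians}\label{sec-II}

Constants $C$ depend only on $\mu,\alpha,b,\xi,\beta_0,\beta_1,\vartheta$, and $\gamma_0$ is taken small in terms of them. We fix
\[
c=\tfrac12(\sin\vartheta-\beta_0)>0 .
\]
Define, on $B$ and extended by zero,
\[
f(k)=|k|^{\mu-1/2},\qquad F(k)=|k|^{\min(\mu,0)-1/2},\qquad \nu(dq)=f(q)^2|q|^{-2}dq .
\]
Then $f\le F$ and $\int F^2|k|^{-1}dk<\infty$, and $\Phi(t)=\int\min(1,t|q|)\,\nu(dq)$. Moreover,
\begin{equation}\label{rho}
\rho(k_1,\dots,k_x)\prod_i|k_i|^{-1/2}\le f(k_j)\prod_{i\ne j}F(k_i)\qquad\text{for every }j .
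\end{equation}
The regularity of the kernels enters the expansion only through the quantity
\begin{equation}\label{bracket}
[w]=\sum_{p\ge0}\frac{\kappa^p}{p!}\int\big|\Delta_{|q_1|}\cdots\Delta_{|q_p|}\partial_rw\big|_\mu\;\nu(dq_1)\cdots\nu(dq_p).
\end{equation}

\begin{lemma}\label{lem-diff}
There is $\kappa>0$ such that $[h]\le\beta_0+c/2$ and $[w_{m,n}]\le2\gamma\xi^{m+n}$ for all $H\in\cD$.
\end{lemma}

\begin{proof}
It suffices to show that, for $p\ge1$, the integral in \eqref{bracket} is at most $(Cp)^p\|w\|$. Indeed, this gives $[w]\le|\partial_rw|_\mu+C\kappa\|w\|$ for small $\kappa$.

If $\mu>0$, the integrand is at most $2^p\|w\|$ and $\nu$ is finite. If $\mu=0$, the integrand is at most $2^p\min_i|q_i|^\alpha\|w\|\le2^p\prod_i|q_i|^{\alpha/p}\|w\|$, and $\int|q|^{\alpha/p}\nu(dq)=4\pi p/\alpha$. If $\mu<0$, we may estimate any $j$ of the differences by derivatives and each of the others by a factor $2$. Since $j!\le p^j$, the integrand is at most $\|w\|\prod_i\min(2,bp^s|q_i|)$. Finally,
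\[
\int\min(2,bp^s|q|)\,\nu(dq)\le C(bp^s)^{2|\mu|}\le Cp .\qedhere
\]
\end{proof}

From now on $\kappa$ is fixed. Let $P=\one(H_f\le1)$ and $\Hr=P\cF$. Put $\theta_0=1$ and
\[
\theta_m^2=\int_{|k_1|+\dots+|k_m|\le1}\prod_{j=1}^m\frac{F(k_j)^2}{|k_j|}\,dk_j .
\]
The following lemma is proved in the Supplement; for (a), compare \cite{BCFS}.

\begin{lemma}\label{lem-fock}
\begin{itemize}
\item[(a)] $\|a(F)^mP\|\le\theta_m$. If $w$ satisfies \eqref{supp}, then
\[
\|W_{m,n}[w]\|^2\le\int\sup_r|w(r;k,\tk)|^2\prod_i\frac{dk_i}{|k_i|^2}\prod_j\frac{d\tk_j}{|\tk_j|^2}\le\theta_m^2\theta_n^2\,|w|_\mu^2 .
\]
\item[(b)] For every $\delta>0$ there is $C_\delta$ such that $\theta_m\le C_\delta\delta^m$ for all $m$.
\item[(c)] $\|\ee^{-\tau H_f/2}a(v)^p\|^2\le p!\,\big(\int|v|^2(1-\ee^{-\tau|k|})^{-1}dk\big)^p$ for $\tau>0$.
\end{itemize}
\end{lemma}

For $r\ge0$ let $H(r)=T(H_f+r)+W(r)$, where $W(r)$ has the kernels $w_{m,n}(r+\cdot\,;k,\tk)$. By \eqref{supp}, $W(r)=PW(r)P$ and $|w_{m,n}|_\mu\le|\partial_rw_{m,n}|_\mu$. Thus $H(r)$ is the direct sum of a bounded operator on $\Hr$ and of the normal operator $T(H_f+r)$ on $\Hr^\perp$. Lemma \ref{lem-fock} gives
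\begin{equation}\label{Wbound}
\|W\|\le C\gamma,\qquad\|W(r)-W(r')\|\le C\gamma|r-r'| .
\end{equation}
The commutation relations and $a(k)u(H_f)=u(H_f+|k|)a(k)$ imply that, for $\psi\in\Hr$ and almost every $k\in B$,
\begin{equation}\label{Dk}
a(k)H\psi=H(|k|)a(k)\psi+D_k\psi,\qquad D_k=|k|^{-1/2}\sum_{m\ge1,\,n\ge0}m\,W_{m-1,n}\big[w_{m,n}(\cdot\,;k,\cdot)\big].
\end{equation}
Here $W_{0,0}[u]=u(H_f)$. By \eqref{rho}, Lemma \ref{lem-fock} and the definition of the norms,
\begin{equation}\label{Dkbound}
\|D_k\|\le C\gamma f(k),\qquad\big\|D_k-|k|^{-1/2}w_{1,0}(0;k)\one\big\|_{\cW_{2\xi}}\le C\gamma F(k).
\end{equation}

\section{The Graph Expansion}\label{sec-III}

In this section and in Appendix I we assume that only finitely many $w_{m,n}$ are non-zero. Each order of perturbation theory is then a finite sum of absolutely convergent integrals. Fix $t>0$ and $\zeta\in\CC$ with
\[
|\zeta|=1,\qquad\rRe\zeta\ge\sin\vartheta=\beta_0+2c .
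\]
Put $H_\lambda(r)=H_f+r+\lambda(H(r)-H_f-r)$ and $Z_\lambda(z)=\la\Omega,\ee^{-zH_\lambda(0)}\Omega\ra$. The identities of this section are identities of formal power series in $\lambda$.

A \emph{graph} $G$ consists of
\begin{itemize}
\item vertices $i=1,\dots,n$ at distinct times $t_i\in(0,t)$;
\item internal lines $1,\dots,l$, each with a momentum in $B$, running from a vertex to a later vertex;
\item $M$ outgoing external lines, running from a vertex to time $t$, and $N$ incoming ones, running from time $0$ to a vertex; their labels and momenta $k,\tk$ are prescribed;
\item a spectator line of energy $r$, which runs from $0$ to $t$ and is attached to no vertex.
\end{itemize}
A \emph{vacuum graph} is a non-empty graph without external lines and without the spectator. We write $L_\ell$ for the duration of a line $\ell$ and $\omega_\ell$ for its energy, that is, $r$ or the modulus of its momentum. The symbol $\int dG$ means: sum over $n$ and $l$ with the weight $1/(n!\,l!)$, sum over the endpoints of the lines, and integrate over the times and the internal momenta.

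Suppose that $m_i$ lines start and $n_i$ lines end at the vertex $i$. We attach to it the function of one variable
\[
u_i=m_i!\,n_i!\;w_{m_i,n_i}(\,\cdot\,;\text{momenta of these lines})\prod_{\text{these lines}}\omega_\ell^{-1/2},\qquad w_{0,0}:=h .
\]
A \emph{crossing} is a pair $(i,\ell)$ such that $t_i$ lies strictly between the initial and the final time of $\ell$. Let $r_i$ be the total energy of the lines crossing $i$. We expand in a Dyson series and bring each term to normal form by Wick's theorem and the pull-through formula (see \cite[Appendix A]{BFS2}). This gives, as forms on $\Hr$,
\begin{gather}
\ee^{-t\zeta H_\lambda(r)}=\sum_{M,N\ge0}\frac1{M!\,N!}\int dk\,d\tk\;\prod_{i=1}^Ma^*(k_i)\;\cG_{M,N}(H_f+r;k,\tk)\prod_{j=1}^Na(\tk_j),\label{wick}\\
\cG_{M,N}(r;k,\tk)=\int dG\;(-\zeta\lambda)^n\prod_\ell\ee^{-\zeta\omega_\ell L_\ell}\prod_iu_i(r_i).\nonumber
\end{gather}

For a set $\cS$ of crossings let $\Delta_{\cS_i}$ be the product of the $\Delta_{\omega_\ell}$ with $(i,\ell)\in\cS$. Since $1+\Delta_\omega$ is the shift by $\omega$,
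\begin{equation}\label{newton}
\prod_iu_i(r_i)=\sum_{\cS}\prod_i(\Delta_{\cS_i}u_i)(0).
\end{equation}
The \emph{components} of $G$ are its connected components in the usual sense, with crossings ignored. The spectator and each vertex without lines are components by themselves. A component is \emph{open} if it is the spectator or has an external line, and \emph{closed} otherwise. We form a multigraph whose nodes are the closed components and, unless $G$ is a vacuum graph, one more node representing all open components together. Its edges are the crossings: $(i,\ell)$ joins the node of $i$ to the node of $\ell$. Call $\cS$ \emph{connecting} if it connects all nodes, and put
\[
\cC(G)=(-\zeta)^n\prod_\ell\ee^{-\zeta\omega_\ell L_\ell}\sum_{\cS\text{ connecting}}\ \prod_i(\Delta_{\cS_i}u_i)(0).
\]
Each term of \eqref{newton} factorizes over the parts into which $\cS$ groups the nodes, and there is no constraint between different parts. The exponential formula for labelled structures therefore yields
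\begin{equation}\label{exp}
\cG_{M,N}=\ee^{\cL_\lambda}\int dG\,\lambda^n\cC(G),\qquad\cL_\lambda=\int_{\text{vacuum graphs}}dG\,\lambda^n\cC(G).
\end{equation}
For $M=N=0$ and $r=0$ only the graph without vertices contributes to the first integral, because $\Delta_0=0$. Hence $Z_\lambda(t\zeta)=\ee^{\cL_\lambda}$.

The next lemma is Penrose's identity \cite{P}, in the version based on minimal spanning trees (cf.\ \cite{PY}), applied to shift operators. Let $r_i^0$ be the total energy of those lines crossing $i$ which belong to the component of $i$.

\begin{lemma}\label{lem-tree}
With $\cT$ running over the spanning trees of the multigraph,
\begin{equation}\label{tree}
|\cC(G)|\le\sum_{\cT}\prod_\ell\ee^{-(\beta_0+2c)\omega_\ell L_\ell}\prod_i\sup_{r'\ge r_i^0}\big|\Delta_{\cT_i}u_i(r')\big| .
\end{equation}
\end{lemma}

\begin{proof}
Order the crossings. Given a connecting set $\cS$, go through its edges in this order and keep those which create no cycle. The result is a given tree $\cT$ if and only if $\cT\subset\cS\subset\cT\cup\mathcal R(\cT)$. Here $\mathcal R(\cT)$ is the set of edges outside $\cT$ whose ends coincide or are joined by earlier edges of $\cT$. The sum over these $\cS$ equals $\prod_i(\Delta_{\cT_i}u_i)(r_i')$, where $r_i'$ is the total energy of the lines $\ell$ with $(i,\ell)\in\mathcal R(\cT)$. All crossings within one component lie in $\mathcal R(\cT)$, so $r_i'\ge r_i^0$.
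\end{proof}

For vacuum graphs $\cC(G)$ is invariant under time translations. We write $\int^*dG$ for the integral over vacuum graphs with times in $\RR$, modulo translations. The following is our key estimate.

\begin{theorem}\label{thm-key}
Let $H\in\cD$, with $\gamma_0$ sufficiently small.
\begin{itemize}
\item[(a)] For every measurable function $g\ge0$,
\[
\int^*dG\,|\cC(G)|\sum_\ell g(L_\ell)\le C\gamma^2\int dk\,f(k)^2\int_0^\infty dL\,\ee^{-c|k|L}g(L).
\]
\item[(b)] Let $v(k)=f(k)\min(t,|k|^{-1})$. For graphs with a spectator of energy $r$ and with given external lines, whose momenta we list as $k_1,\dots,k_{M+N}$,
\[
\int dG\,|\cC(G)|\le\ee^{-crt}\sum_{\mathcal P}\prod_{X\in\mathcal P}\Big(\gamma\,C^{|X|}(|X|-1)!\sum_{j\in X}v(k_j)\prod_{i\in X\setminus\{j\}}F(k_i)\Big),
\]
where $\mathcal P$ runs over the partitions of $\{1,\dots,M+N\}$.
\end{itemize}
The constants do not depend on the number of non-zero kernels.
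\end{theorem}

\section{The Vertex of the Spectrum}\label{sec-IV}

We now return to general $H\in\cD$. Its \emph{truncations} are obtained by keeping $h$ and the kernels with $m+n\le n_0$. They lie in $\cD$ and converge to $H$ as $n_0\to\infty$.

\begin{proposition}\label{prop-e}
There is an analytic map $e:\cD\to\CC$ with $|e(H)|\le C\gamma^2$ such that, for $z\in S_{\pi/2-\vartheta}$,
\begin{equation}\label{Z}
\la\Omega,\ee^{-zH}\Omega\ra=\ee^{\cL(z)}\qquad\text{with}\qquad|\cL(z)+z\,e(H)|\le C\gamma^2\Phi(|z|).
\end{equation}
\end{proposition}

\begin{proof}
Let $z=t\zeta$ and consider first a truncation. A vacuum graph without lines has $\cC(G)=0$, because $h(0)=0$ and there are no crossings. So Theorem \ref{thm-key}(a) with $g=1$ gives $\int^*dG\,|\cC(G)|\le C\gamma^2$. If $d(G)$ is the time between the first and the last vertex, then
\[
\cL_\lambda=\int^*dG\,\lambda^n\cC(G)\,(t-d(G))_+ .
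\]
This series converges for $|\lambda|\le1$, and $|Z_\lambda(z)|\ge\ee^{-Ct}$ there. Put $e_\zeta=-\zeta^{-1}\int^*dG\,\cC(G)$. If $\cC(G)\neq0$, the lines cover the interval between the first and the last vertex, since otherwise no $\cS$ is connecting. Hence $\min(t,d(G))\le\sum_\ell\min(t,L_\ell)$, and Theorem \ref{thm-key}(a) with $g(L)=\min(t,L)$ gives
\begin{equation}\label{Z1}
|\cL_1+t\zeta e_\zeta|\le C\gamma^2\int f(k)^2\min\big(t|k|^{-1},|k|^{-2}\big)\,dk=C\gamma^2\Phi(t).
\end{equation}

Next, $Z_\lambda(z)$ is an entire function of $(\lambda,z,H)$, because $H$ is bounded on $\Hr$. The lower bound on $|Z_\lambda(z)|$ therefore extends to all $H\in\cD$. The function
\[
\cL(z)=\int_0^1\frac{\partial_\lambda Z_\lambda(z)}{Z_\lambda(z)}\,d\lambda
\]
is analytic in $(z,H)$, is a logarithm of $Z_1(z)$, and equals $\cL_1$ for truncations. Since $\Phi(t)=o(t)$, \eqref{Z1} shows that the numbers $e_\zeta$ of the truncations form a Cauchy sequence, and \eqref{Z1} passes to the limit. Consequently $-\cL(\tau z)/(\tau z)\to e_{z/|z|}$ as $\tau\to\infty$, uniformly in $H\in\cD$ and in $z\in S_{\pi/2-\vartheta}$ with $|z|\ge1$. The limit is analytic in $H$. As a function of $z$ it is continuous, analytic in the interior and constant on rays, hence constant. We call it $e(H)$.
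\end{proof}

\begin{proposition}\label{prop-sg}
For $H\in\cD$, $r\ge0$ and $z\in S_{\pi/2-\vartheta}$,
\[
\big\|\ee^{-z(H(r)-e(H))}\big\|\le C\exp\big(-cr|z|+C\gamma^2\Phi(|z|)\big).
\]
\end{proposition}

\begin{proof}
Let $z=t\zeta$. On $\Hr^\perp$ the claim follows from
\[
\rRe\big(\zeta\,(T(x+r)-e(H))\big)\ge2c(x+r)-C\gamma^2\ge cr\qquad(x\ge1).
\]
On $\Hr$ it suffices, by continuity, to treat truncations. We insert \eqref{exp} and Theorem \ref{thm-key}(b) into \eqref{wick}, and we write $C_1$ for the constant of that theorem. Put $\mathsf v=a^*(v)+a(v)$ and $\mathsf F=a^*(F)+a(F)$. A block $X$ with $x$ elements contributes $\gamma C_1^x\,\mathsf v\mathsf F^{x-1}$ inside the normal ordering, and the sum over partitions exponentiates the sum over $x$. Thus, for $\phi,\psi\in\Hr$,
\begin{gather*}
|\la\phi,\ee^{-zH(r)}\psi\ra|\le|Z_1(z)|\,\ee^{-crt}\,\big\la|\phi|,U|\psi|\big\ra,\\
U=\sum_{p\ge0}\frac{(\gamma C_1)^p}{p!}\;{:}\,\mathsf v^p\Big(\sum_{j\ge0}C_1^j\mathsf F^j\Big)^p\,{:}\;.
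\end{gather*}
Here $|\psi|$ is obtained by taking the moduli of all wave functions of $\psi$. The colons mean that creation operators stand to the left, and annihilation operators to the right, of a factor $\ee^{-ctH_f}$. The bound on $U$ proved next also shows that the series in $\lambda$ converge absolutely at $\lambda=1$, which justifies the use of the formal identities.

Let $y^2=\int v^2(1-\ee^{-ct|k|})^{-1}dk$. Distinguishing $t|k|\le1$ from $t|k|>1$, we find $y^2\le C\Phi(t)$. The operator ${:}\,\mathsf v^p\mathsf F^j{:}$ is a sum of $2^{p+j}$ terms
\[
a^*(F)^{j'}a^*(v)^{p'}\,\ee^{-ctH_f}\,a(v)^{p-p'}a(F)^{j-j'} .
\]
By Lemma \ref{lem-fock}, each of them has norm at most $C_\delta^2\delta^j\sqrt{p!}\,y^p$ as a form on $\Hr$. The coefficient of $x^j$ in $(1-x)^{-p}$ is at most $2^{p+j}$. With $\delta=1/(8C_1)$ we obtain
\[
\|PUP\|\le C_\delta^2\sum_{j\ge0}(4C_1\delta)^j\sum_{p\ge0}\frac{(4\gamma C_1y)^p}{\sqrt{p!}}\le C\exp(C\gamma^2y^2).
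\]
The last step uses $\sum_px^p/\sqrt{p!}\le\sqrt2\,\ee^{x^2}$, a consequence of the Schwarz inequality. Together with \eqref{Z} this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Write $e=e(H)$. Statement (ii) is Proposition \ref{prop-sg} with $r=0$.

(i) Let $z'\in\sigma(H)$. By spectral mapping and (ii), $|\ee^{-t\zeta(z'-e)}|\le\ee^{o(t)}$ as $t\to\infty$. So $\rRe(\zeta(z'-e))\ge0$ whenever $|\arg\zeta|\le\pi/2-\vartheta$, that is, $z'\in e+S_\vartheta$. By \eqref{Z}, the spectral radius of $\ee^{-H}$ on $\Hr$ is at least $\ee^{-\rRe e}$. Hence the restriction of $H$ to $\Hr$ has a spectral point with real part at most $\rRe e$. The only such point of $e+S_\vartheta$ is $e$.

(iii) For $\mu>0$ the measure $\nu$ is finite and $\Phi$ is bounded. The vectors $\psi_t=t^{-1}\int_0^t\ee^{-\tau(H-e)}\Omega\,d\tau$ are bounded and satisfy $(H-e)\psi_t\to0$ as $t\to\infty$. By \eqref{Z}, $|\la\Omega,\psi_t\ra-1|\le1/2$. So every weak limit point of $\psi_t$ is an eigenvector.

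Now let $H\psi=e\psi$ with $\psi\neq0$. Since $|e|<1-\beta_0$, we have $\psi\in\Hr$. Integrating the bound of Proposition \ref{prop-sg} over $z>0$ gives $\|(H(r)-e)^{-1}\|\le C/r$. By \eqref{Dk} and \eqref{Dkbound},
\[
\int\|a(k)\psi\|^2dk\le C\gamma^2\nu(B)\|\psi\|^2<\|\psi\|^2 .
\]
The left side is the expected number of photons, so $\la\Omega,\psi\ra\ne0$. Therefore the eigenspace is one-dimensional. There is no Jordan chain, because $\ee^{-t(H-e)}$ is bounded uniformly in $t$.
\end{proof}

\section{Ground States of Self-Adjoint Hamiltonians}\label{sec-V}

In this section we prove Theorem \ref{thm-gs}. The use of a second derivative of the energy to control soft photons is taken from \cite{HHS}. The compactness argument follows the idea of \cite{G}, and the argument for non-existence follows that of \cite{AHH,DG}.

We apply Theorem \ref{thm-main} with $2\xi$, $2\beta_1$ and a slightly larger $\beta_0$, and then decrease $\gamma_0$. In this way $e$ is analytic and bounded on a ball of fixed radius in $\cW_{2\xi}$ around each $H\in\cD$. We write $e'(A)$ for its derivative at $H$ in the direction $A\in\CC\one+\cW_{2\xi}$, and $\|A\|_*$ for the norm of the $\cW_{2\xi}$-component of $A$. By \eqref{Dkbound}, $J(k)=e'(D_k)$ is well defined and $\|D_k\|_*\le CF(k)$.

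Let $H=H^*$ and $e=e(H)$. Averaging the kernels with those of the adjoint, we may assume that $h$ is real and that $w_{m,n}(r;k,\tk)=\overline{w_{n,m}(r;\tk,k)}$. Then every $H(r)$ is self-adjoint and, by \eqref{Wbound},
\begin{equation}\label{mono}
cr\le H(r)-H\le Cr .
\end{equation}
So $R_k=(H(|k|)-e)^{-1}$ satisfies
\begin{equation}\label{Rk}
(H-e+C|k|)^{-1}\le R_k\le(H-e+c|k|)^{-1}\le(c|k|)^{-1}.
\end{equation}
Let $\psi_j\in\Hr$ be any unit vectors with $(H-e)\psi_j\to0$. Such vectors exist by the proof of Theorem \ref{thm-main}(i).

\begin{lemma}\label{lem-var}
Let $A\in\CC\one+\cW_{2\xi}$ and $A_0=A-e'(A)\one$. Then $\la\psi_j,A_0\psi_j\ra\to0$ and, for every $\eps>0$,
\[
\limsup_j\,\la A_0\psi_j,(H-e+\eps)^{-1}A_0\psi_j\ra\le C\|A\|_*^2 .
\]
\end{lemma}

\begin{proof}
Splitting $A$ into real and imaginary parts, we may assume that $A=A^*$ and $\|A\|_*\le1$. By Cauchy's estimate, $\inf\sigma(H+\tau A_0)\ge e-C\tau^2$ for small real $\tau$. In other words,
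\[
H-e+\tau A_0+C\tau^2\ge0 .
\]
Take the expectation in $\psi_j$, let $j\to\infty$, and then let $\tau\to0$ from either side. This gives the first claim. Next put $\phi_j=(H-e+\eps)^{-1}A_0\psi_j$ and $X_j=\la A_0\psi_j,\phi_j\ra$. The vectors $\phi_j$ are bounded, and $\la\phi_j,(H-e)\phi_j\ra\le X_j$. The expectation in $\psi_j-\tau\phi_j$ gives
\[
0\le\tau^2X_j-2\tau^2X_j+C\tau^2+O_\eps(|\tau|^3)+o(1)\qquad(j\to\infty).
\]
Let $j\to\infty$, divide by $\tau^2$ and let $\tau\to0$.
\end{proof}

By \eqref{Rk}, $R_k^2\le(c|k|)^{-1}(H-e+c|k|)^{-1}$. Lemma \ref{lem-var} with $A=D_k$ therefore gives
\begin{equation}\label{soft}
\limsup_j\|R_k(D_k-J(k))\psi_j\|\le CF(k)|k|^{-1/2}.
\end{equation}
The right side is square integrable for all $\mu>-1/2$. With $Y_k=-R_kD_k$, the identity \eqref{Dk} reads
\begin{equation}\label{pull}
a(k)\psi_j=Y_k\psi_j+R_k\,a(k)(H-e)\psi_j .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-gs}]
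\emph{Necessity.} Let $\psi$ be a normalized ground state. It lies in $\Hr$, and we take $\psi_j=\psi$. By \eqref{Rk}, $\la\psi,R_k\psi\ra\ge(C|k|)^{-1}$. So we can choose a vector $\phi$ with finitely many photons, so close to $\psi$ that $|\la\phi,R_k\psi\ra|\ge(2C|k|)^{-1}$ for all $k\in B$. By \eqref{soft} and \eqref{pull},
\[
|J(k)|\,|k|^{-1}\le C|\la\phi,a(k)\psi\ra|+CF(k)|k|^{-1/2}.
\]
The function $k\mapsto\la\phi,a(k)\psi\ra$ is square integrable, because $\|a^*(u)\phi\|\le C_\phi\|u\|_2$ for $u\in L^2$. This proves \eqref{crit}.

\emph{Sufficiency.} Assume \eqref{crit}. By \eqref{soft}, $\limsup_j\|Y_k\psi_j\|\le g(k)$ for some $g\in L^2(B)$. Let $\eta>0$. On $\{|k|>\eta\}$ the norm $\|Y_k\|$ is bounded, and the last term of \eqref{pull} tends to zero in $L^2(dk;\cF)$, since $\int|k|\,\|a(k)\phi\|^2dk\le\|\phi\|^2$ on $\Hr$. By Fatou's lemma,
\begin{equation}\label{number}
\limsup_j\int_{\eta<|k|\le\eta'}\|a(k)\psi_j\|^2dk\le\int_{|k|\le\eta'}g^2\,dk\qquad(\eta<\eta'\le1).
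\end{equation}
Fix $\eta'$ so that the right side is at most $1/8$.

The map $k\mapsto Y_k$ is strongly measurable for the operator norm. Indeed, $R_k$ is norm continuous, and by Lemma \ref{lem-fock}(a) each term of $D_k$ is a continuous image of a measurable function with values in a separable space $L^2(\,\cdot\,;C[0,1])$. So $Y_k$ can be approximated by simple functions in $L^2(\{\eta'<|k|\le1\};\mathcal B(\cF))$. Hence there is a finite rank orthogonal projection $\Pi_1$ in $L^2(\{\eta'<|k|\le1\})$ such that, on this set, $\|(1-\Pi_1)Y_{\cdot}\,\psi\|^2\le\|\psi\|^2/8$ for all $\psi$. Choose an integer $n_0>4\|g\|_2^2$. Let $\Pi$ be the projection onto the states with at most $n_0$ photons, all of them in the range of $\Pi_1$. It has finite rank, and
\begin{equation}\label{Pi}
1-\Pi\le d\Gamma(1-\Pi_1)+n_0^{-1}d\Gamma(\Pi_1),
\end{equation}
where $d\Gamma$ denotes second quantization.

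For $\eta<\eta'$ factorize $\cF=\cF_>\otimes\cF_<$ according to $|k|>\eta$ and $|k|\le\eta$. Consider the density matrices
\[
\varrho_{j,\eta}=\big(\Tr_{\cF_<}|\psi_j\ra\la\psi_j|\big)\otimes|\Omega_<\ra\la\Omega_<| .
\]
By \eqref{pull}, \eqref{number} and \eqref{Pi}, $\limsup_j\Tr(1-\Pi)\varrho_{j,\eta}\le\frac18+\frac18+\frac14$. Let $H^>(r)$ be the compression of $H(r)$ to $\cF_>\otimes\Omega_<$. Let $W_\eta$ be obtained from $W$ by restricting all momenta to $|k|>\eta$. By \eqref{mono},
\[
T(H_f)+W_\eta=H^>(H_f^<)\ge H^>(0)\otimes\one ,
\]
and therefore
\[
\Tr(H-e)\varrho_{j,\eta}\le\la\psi_j,(H-e)\psi_j\ra+\|W-W_\eta\| .
\]
The last term vanishes as $\eta\to0$, by Lemma \ref{lem-fock}(a) and dominated convergence. So there are density matrices $\varrho_n$ with $\Tr\Pi\varrho_n\ge1/3$ and $\Tr(H-e)\varrho_n\to0$. For $E_\eps=\one(H-e\le\eps)$ we have
\[
(\Tr\Pi\varrho_n)^{1/2}\le\|\Pi E_\eps\|+\big(\eps^{-1}\Tr(H-e)\varrho_n\big)^{1/2}.
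\]
Hence $\|\Pi E_\eps\|^2\ge1/3$ for all $\eps>0$. As $\Pi$ has finite rank, $E_0\neq0$.

\emph{Simplicity.} By Lemma \ref{lem-var}, $\la\psi,A\psi\ra=e'(A)$ for every normalized ground state $\psi$. Let $\phi$ and $\phi'$ be bounded wave functions of $m\ge0$ and $n\ge0$ photons, supported where all $|k_i|$ are bounded away from $0$ and $\sum_i|k_i|$ is below and bounded away from $1$. Let $u$ be a smooth function of compact support with $u(0)=1$; if $\mu<0$, take it of Gevrey order less than $s$. For small $\delta$ the operator
\[
A_\delta=\int dk\,d\tk\;\phi(k)\,\overline{\phi'(\tk)}\;\prod_ia^*(k_i)\;u(H_f/\delta)\prod_ja(\tk_j)
\]
lies in $\CC\one+\cW_{2\xi}$. As $\delta\to0$ it converges weakly to $\sqrt{m!\,n!}\,|\phi\ra\la\phi'|$. So $\la\psi,\phi\ra\la\phi',\psi\ra$ does not depend on the choice of $\psi$. Since the vectors $\phi$ are total in $\Hr$, $\psi$ is unique up to a phase.
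\end{proof}

\begin{remark}\label{rem-J}
Both cases of Theorem \ref{thm-gs} occur for every $\mu\le0$. If $w_{m,n}=0$ for odd $m+n$, the photon parity commutes with $H$ and anticommutes with $D_k$. Then $J=0$ and there is a ground state. On the other hand, $|e|\le C\gamma^2$ and Cauchy's estimate on a disc of radius $\gamma/\|A\|_*$ give $|e'(A)|\le C\gamma\|A\|_*$ for $A\in\cW_{2\xi}$. By \eqref{Dkbound},
\[
J(k)=|k|^{-1/2}w_{1,0}(0;k)+O(\gamma^2F(k)).
\]
Take $w_{1,0}=w_{0,1}=g|k|^\mu u(r)\one(|k|\le1/2)$ and no other kernels, with $u$ as above, real and supported in $[0,1/2]$. For small real $g\neq0$ condition \eqref{crit} fails, and there is no ground state.
\end{remark}

\section{Optimality of the Regularity Conditions}\label{sec-VI}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Suppose that such a map $e$ exists on a ball around $H_f$. We may assume that $\sup|h'|\le1/2$ and $\|W\|\le1/2$ on this ball. Then $H$ has norm at most $2$ on $\Hr$, so $\rRe e(H)\le2$. The spectrum on $\Hr^\perp$ is $T([1,\infty))$, and it follows that $|e(H)|\le6$.

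Fix a real function $u$ of finite norm with $u=1$ on $[0,1/4]$ and $u=0$ on $[1/2,\infty)$. Let $A=\{\eta_1\le|k|\le\eta_2\}$ with $0<\eta_1<\eta_2\le1/8$. Let $V$ be the interaction whose only kernels are $w_{1,0}=w_{0,1}=|k|^\mu\one_A(k)u(r)$. Its norm is bounded independently of $A$. For a real function $h$ with $h(0)=0$ and $\|h\|\le1$ consider
\[
H_{\eps,g}=H_f+\eps h(H_f)+gV .
\]
Then $e(H_{\eps,g})$ is analytic and bounded by $6$ for $|\eps|,|g|\le\delta$, where $\delta>0$ does not depend on $A$ or $h$.

We claim that, if $p\ge1$ and $u=1$ on $[0,p\eta_2]$, the coefficient of $\eps g^{2p}$ in $e(H_{\eps,g})$ is
\begin{equation}\label{cp}
c_p(h)=\frac1{p!}\int_{A^p}\big(\Delta_{|q_1|}\cdots\Delta_{|q_p|}h\big)(0)\;\nu(dq_1)\cdots\nu(dq_p).
\end{equation}
Let $H^A(r)$ be the restriction of $H_{\eps,g}(r)$ to the Fock space over $L^2(A)$, and let $H_f'$ be the energy of the photons outside $A$. Then
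\begin{equation}\label{fibre}
H_{\eps,g}(r)=H^A(r+H_f').
\end{equation}
For small real $\eps,g$ we have $H^A(r)\ge H^A(0)$, so $e(H_{\eps,g})=\inf\sigma(H^A(0))$. This number is an isolated simple eigenvalue, given by the Rayleigh--Schr\"odinger series \cite{K}. The terms of order $g^{2p}$ involve at most $p$ photons. In them $u$ equals $1$, and we may replace $V$ by $a^*(f\one_A)+a(f\one_A)$. After this replacement the ground state at $\eps=0$ is a coherent state, whose photons form a Poisson process on $A$ with intensity $g^2\nu$. The derivative in $\eps$ at $\eps=0$ is the expectation of $h(H_f)$ in this state, namely
\[
\ee^{-g^2\nu(A)}\sum_{j\ge0}\frac{g^{2j}}{j!}\int_{A^j}h(|q_1|+\dots+|q_j|)\,\nu(dq_1)\cdots\nu(dq_j)=\sum_{p\ge1}g^{2p}c_p(h).
\]
This proves \eqref{cp}.

(b) By Cauchy's estimate and linearity, $|c_p(h)|\le12\,\delta^{-2p-1}\|h\|$ for all complex $h$, provided $p\eta_2\le1/4$. Take $\eta_1=\eta$, $\eta_2=2\eta$ and $h(r)=\ee^{i\tau r}-1$ with $\tau=\pi/(2\eta)$. Since $\rRe(\ee^{i\tau|q|}-1)\le-1$ on $A$,
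\[
|c_p(h)|=\frac1{p!}\Big|\int_A(\ee^{i\tau|q|}-1)\,\nu(dq)\Big|^p\ge\Big(\frac{\nu(A)}{p}\Big)^p,\qquad\|h\|\le\tau\exp\big(s(\tau/b)^{1/s}\big).
\]
Here $\nu(A)$ is a constant multiple of $\eta^{-2|\mu|}$. Choose $p=\lfloor\delta^2\nu(A)/2\rfloor$. Then $p\eta\to0$ as $\eta\to0$, and we obtain
\[
2^p\le12\,\delta^{-1}\tau\exp\big(s(\tau/b)^{1/s}\big).
\]
This is false for small $\eta$, because $1/s<2|\mu|$.

(a) Let $0<r\le1/8$. The operator $H_{\eps,g}(r)-(r+\eps h(r))\one$ has the same form as $H_{\eps,g}$, with $h(\cdot+r)-h(r)$ and $u(\cdot+r)$ in place of $h$ and $u$. So $e(H_{\eps,g}(r))$ is defined for $|\eps|,|g|\le\delta$. We have $\sigma(H_{\eps,g}(r))\subset\sigma(H_{\eps,g})$. This follows from \eqref{fibre}, because $\sigma(H_f')=[0,\infty)$ and $H^A(r')-H^A(0)$ is norm continuous in $r'$. Therefore the analytic function
\[
\varphi(\eps,g)=r^{-1}\big(e(H_{\eps,g}(r))-e(H_{\eps,g})\big)
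\]
takes values in $S_\vartheta$. Since $\rRe\varphi\ge0$ and $\varphi(0,0)=1$, the Schwarz lemma gives $|\varphi|\le3$ for $|\eps|,|g|\le\delta/2$. By \eqref{cp}, the coefficient of $\eps g^2$ in $\varphi$ is $r^{-1}\int_A(\Delta_{|q|}\Delta_rh)(0)\,\nu(dq)$. Applying Cauchy's estimate and letting $r\to0$, we get
\[
\Big|\int_A\big(h'(|q|)-h'(0)\big)\,\nu(dq)\Big|\le24\,\delta^{-3}.
\]
Choose $h$ with $|h'|\le1$, $h'(0)=0$ and $h'=1$ on $[\eta_1,\eta_2]$. The left side is then $4\pi\log(\eta_2/\eta_1)$, which is unbounded as $\eta_1\to0$.
\end{proof}

\section{Appendix I: Proof of Theorem \ref{thm-key}}\label{sec-VII}

We first sum over a single component and then over trees of components. Call a component $\Gamma$ \emph{proper} if it contains both a vertex and a line, and in that case put
\[
\mathcal A(\Gamma)=\one_\Gamma\prod_{\ell\in\Gamma}\ee^{-c\omega_\ell L_\ell}\prod_{i\in\Gamma}2\gamma\,\xi^{m_i+n_i}\,m_i!\,n_i!\,\rho_i .
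\]
Here $\rho_i$ is the left side of \eqref{rho} for the momenta of the lines attached to $i$. The factor $\one_\Gamma$ is the indicator of the condition that, at every time, the internal lines of $\Gamma$ present at that time have total energy at most $1$. Closed components are allowed to have their times anywhere in $\RR$.

\begin{lemma}\label{lem-comp}
For small $\gamma$, the integral of $\mathcal A(\Gamma)$ over proper components is at most
\begin{itemize}
\item[(a)] $C\gamma$, for closed components with a marked vertex at a given time;
\item[(b)] $C\gamma^2f(k)^2\ee^{-c|k|L}$, for closed components with a marked line of given momentum $k$, given initial time and given duration $L$;
\item[(c)] $\gamma\,C^x\,x!\;v(k_j)\prod_{i\neq j}F(k_i)$, for components with $x\ge1$ given external lines of momenta $k_1,\dots,k_x$. Here $j$ is arbitrary.
\end{itemize}
In (a) and (b) the integral includes the sum over the choice of the mark.
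\end{lemma}

\begin{proof}
Let $\Gamma$ have $n$ vertices and $x\ge0$ external lines. We estimate each $\rho_i$ by \eqref{rho}. The factor $f$ is given to both ends of the marked line in (b), and to the $j$-th external line in (c). Every other end of a line receives a factor $F$. The component has a spanning tree of internal lines, which in (b) can be taken to contain the marked line. We get an upper bound by summing over all such trees. The remaining internal lines will be called loops.

Fix the times, the tree and the attachment of the external lines. Let $p_i$ and $q_i$ be the numbers of tree or external lines that start and end at $i$. Drop the exponential factors of the loops, and keep from $\one_\Gamma$ only the condition that the loops have total energy at most $1$ at all times. Consider the sum and integral over the loops of their factors $F^2$, multiplied by $\prod_i2\gamma\xi^{m_i+n_i}m_i!\,n_i!$. By Wick's theorem it is the vacuum expectation of the time-ordered product of the operators
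\[
2\gamma\sum_{m,m'\ge0}\xi^{p_i+q_i+m+m'}\,\frac{(p_i+m)!\,(q_i+m')!}{m!\,m'!}\;Pa^*(F)^ma(F)^{m'}P .
\]
We use $(p+m)!\le2^{p+m}p!\,m!$ and Lemma \ref{lem-fock}(a),(b). They show that this operator has norm at most $C\gamma(2\xi)^{p_i+q_i}(p_i+q_i)!$. Note that $p_i+q_i=d_i+x_i$, where $d_i$ is the degree of $i$ in the tree and $x_i$ is the number of external lines at $i$.

Next we integrate over the tree lines, starting from the leaves. Each unmarked line contributes at most
\[
\int dk\int_\RR d\tau\,F(k)^2\ee^{-c|k||\tau|}\le C .
\]
In (c) we drop the exponential factors of all external lines except the $j$-th, and we integrate over the time of its vertex last. This gives $f(k_j)\int_0^t\ee^{-c|k_j|L}dL\le Cv(k_j)$.

It remains to count. For $n\ge2$ there are $(n-2)!/\prod_i(d_i-1)!$ trees with degrees $d_i$, and there are $x!/\prod_ix_i!$ attachments with given $x_i$. Since $\sum_id_i=2n-2$ and $(d_i+x_i)!\le2^{d_i+x_i}d_i!\,x_i!$,
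\[
\frac1{n!}\sum_{\text{trees}}\ \sum_{\text{attachments}}\ \prod_i(d_i+x_i)!\le C^{n+x}x! .
\]
This is also true for $n=1$. The choice of a mark costs a factor at most $2n$. So components with $n$ vertices contribute at most $(C\gamma)^nC^xx!$ times the momentum-dependent factors in the statement. We sum over $n\ge1$, or over $n\ge2$ in (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-key}]
We start from \eqref{tree} and choose roots. In (a) the root is the component of the line $\ell$ in the factor $g(L_\ell)$, and we regard this line as marked. In (b), $\cT$ is a forest on the set of components, and each of its trees contains exactly one open component, which we take as its root. Every other component is closed and is joined to its parent by a crossing $(i,\ell)\in\cT$. We say that it \emph{hangs from the line} $\ell$ if $\ell$ belongs to the parent, and that it \emph{hangs from the vertex} $i$ if $i$ belongs to the parent. A vertex without lines is never a root, and it necessarily hangs from a line.

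Let $\Delta_{Q_i}$ be the product of the differences in $\Delta_{\cT_i}$ that come from components hanging from $i$. There is at most one further difference $\Delta_{\omega_\ell}$ in $\Delta_{\cT_i}$, namely when $(i,\ell)$ joins the component of $i$ to its parent. In that case
\[
\sup|\Delta_{\cT_i}u_i|\le\omega_\ell\sup|\Delta_{Q_i}u_i'| .
\]
Otherwise $i$ carries a line, so $u_i$ vanishes on $[1,\infty)$ and $\sup|\Delta_{\cT_i}u_i|\le\sup|\Delta_{Q_i}u_i'|$. Moreover, the supremum in \eqref{tree} is restricted to $r'\ge r_i^0$. By \eqref{supp}, a term of \eqref{tree} therefore vanishes unless $\one_\Gamma=1$ for all proper components. Hence each term is at most
\begin{equation}\label{weight}
\prod_{\Gamma\text{ proper}}\one_\Gamma\;\prod_\ell\omega_\ell^{a_\ell}\,\ee^{-(\beta_0+2c)\omega_\ell L_\ell}\;\prod_im_i!\,n_i!\,\rho_i\,\big|\Delta_{Q_i}\partial_rw_{m_i,n_i}\big|_\mu ,
\end{equation}
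where $a_\ell$ is the number of components hanging from $\ell$, and $\rho_i=1$ for a vertex without lines.

A \emph{branch} is a non-root component together with all its descendants. Its weight is the product of the factors of \eqref{weight} that belong to its components, lines and vertices. We claim that the following bounds hold at every time $\tau$.
\begin{itemize}
\item[(A)] The total weight of the branches that hang from a line by a vertex at time $\tau$ is at most $\beta_0+c$.
\item[(B)] The total weight of the branches that hang from a vertex at time $\tau$ by a line with momentum in $dq$ is at most $\kappa\,\nu(dq)$.
\end{itemize}
We prove this for branches of bounded depth, by induction on the depth. The general case follows by monotone convergence. Suppose that (A) and (B) hold for the branches hanging from a given component; for depth zero there are none. These branches form unordered families, so that $p$ of them come with a factor $1/p!$. By (A), summing over the branches hanging from a line $\ell$ gives at most
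\[
\sum_{p\ge0}\frac{\big((\beta_0+c)\,\omega_\ell L_\ell\big)^p}{p!}=\ee^{(\beta_0+c)\omega_\ell L_\ell}.
\]
This leaves the line with the factor $\ee^{-c\omega_\ell L_\ell}$. By (B) and \eqref{bracket}, summing over the branches hanging from a vertex $i$ replaces $|\Delta_{Q_i}\partial_rw_{m_i,n_i}|_\mu$ by at most $[w_{m_i,n_i}]$. By Lemma \ref{lem-diff}, the total weight of a component with everything that hangs from it is thus at most
\begin{equation}\label{dressed}
\begin{cases}
\mathcal A(\Gamma)&\text{for a proper component }\Gamma,\\
\beta_0+c/2&\text{for a vertex without lines},\\
\ee^{-crt}&\text{for the spectator}.
\end{cases}
\end{equation}
At the next depth, Lemma \ref{lem-comp}(a) bounds the weight in (A) by $\beta_0+c/2+C\gamma$. Lemma \ref{lem-comp}(b) bounds the weight in (B) by
\[
C\gamma^2f(q)^2\,dq\int_{\tau_1<\tau<\tau_2}\ee^{-c|q|(\tau_2-\tau_1)}\,d\tau_1\,d\tau_2=C\gamma^2c^{-2}\,\nu(dq).
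\]
For small $\gamma_0$ this closes the induction.

Consequently \eqref{dressed} holds for the roots as well. Part (a) now follows from Lemma \ref{lem-comp}(b), if we use the translation invariance to fix the initial time of the marked line. In part (b), the open components other than the spectator define a partition $\mathcal P$ of the external lines, and the weight \eqref{weight} factorizes over the trees. The spectator contributes $\ee^{-crt}$. For each block $X$ we apply Lemma \ref{lem-comp}(c) and average over $j\in X$.
\end{proof}

\section{Supplement: Estimates on Fock Space}\label{sec-VIII}

\begin{proof}[Proof of Lemma \ref{lem-fock}]
(a) Let $\psi\in\Hr$. The vector $a(k_1)\cdots a(k_m)\psi$ vanishes if $\sum_j|k_j|>1$, and
\[
\int\prod_j|k_j|\;\|a(k_1)\cdots a(k_m)\psi\|^2\,dk\le\|H_f^{m/2}\psi\|^2\le\|\psi\|^2 .
\]
The Schwarz inequality gives the bound on $a(F)^mP$. Applied to $\la\phi,W_{m,n}[w]\psi\ra$, it gives the first bound on $W_{m,n}[w]$. The second follows from \eqref{supp} and \eqref{rho}.

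(b) For every $\tau>0$ we have $\theta_m^2\le\ee^\tau\big(\int\ee^{-\tau|k|}F(k)^2|k|^{-1}dk\big)^m$, and the integral tends to $0$ as $\tau\to\infty$.

(c) Put $x_i=\ee^{-\tau|k_i|}$. For a state $\psi$ of $n$ photons,
\[
\int\prod_{i\le p}(1-x_i)\,\big\|\ee^{-\tau H_f/2}a(k_1)\cdots a(k_p)\psi\big\|^2dk_1\cdots dk_p
=p!\int\sum_{|I|=p}\prod_{i\in I}(1-x_i)\prod_{i\notin I}x_i\;|\psi|^2 ,
\]
where $I\subset\{1,\dots,n\}$. The sum over $I$ is at most $1$. The claim follows from the Schwarz inequality.
\end{proof}

\end{document}
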